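\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathcal K}
\newcommand{\Krn}{\mathcal K^{(r)}_{r\times n}}

\title{Monochromatic paths and cycles in $2$-edge-coloured multipartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein asked how many monochromatic tight paths are needed to partition a $2$-edge-coloured complete $r$-partite $r$-uniform hypergraph with $n$ vertices in each class, and showed that $r+1$ may be necessary. We prove that this bound is asymptotically optimal, even for cycles: if $n$ is large, there is always a partition into $r+O(\log r)$ monochromatic tight cycles. \\ We also show that $O(r\log r)$ monochromatic tight paths suffice for every $n$.
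\end{abstract}

\section{Introduction}
A monochromatic partitioning problem asks how many monochromatic pieces of a given shape are needed to partition the vertices of an edge-coloured graph or hypergraph. For $K_n$ and two colours, the answer is two, both for paths, by Gerencs\'er and Gy\'arf\'as~\cite{GG67}, and for cycles, by Bessy and Thomass\'e~\cite{BT10}. Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP91} proved that for any fixed number of colours, a bounded number of cycles is enough. See~\cite{GRSS06, LW26} for later upper and lower bounds.

In an $r$-uniform hypergraph, a {\it tight path} or {\it tight cycle} is a linear or cyclic sequence of distinct vertices in which any $r$ consecutive ones form an edge. In particular, a single edge counts as a tight cycle. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS20} extended the theorem from~\cite{EGP91} to tight cycles in the complete hypergraph $\K^{(r)}_n$. For large $n$, Bandyopadhyay and Lo~\cite{BL24} obtained a bound which is polynomial in the number of colours and doubly exponential in $r$. For two colours, Pfenninger~\cite{Pf24} showed that two disjoint monochromatic tight cycles cover almost all vertices of $\K^{(r)}_n$, and Stein~\cite{St22} showed that two monochromatic tight paths partition $\K^{(3)}_n$.

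Partite hosts need more pieces. Pokrovskiy~\cite{P14} proved that every $2$-edge-coloured $K_{n,n}$ has a partition into three monochromatic paths, and this is best possible. Stein~\cite{St22} proposed the corresponding problem for $\Krn$, the complete $r$-partite $r$-uniform hypergraph with classes of size $n$. Let $f(r)$ be the least number such that, for every $n$, every $2$-edge-coloured $\Krn$ can be partitioned into at most $f(r)$ monochromatic tight paths. She asked whether $f(r)$ is finite, and gave the following lower bound.

\begin{proposition}[Stein~\cite{St22}]\label{lower}
For $r\ge 2$ and $n\ge 3^{r+2}$, some $2$-colouring of the edges of $\Krn$ has no partition into fewer than $r+1$ monochromatic tight paths.
\end{proposition}

In her {\it split colouring}, $3^i$ vertices of the $i$th class are marked, and each edge is coloured by the parity of its number of marked vertices. Our main result is that for large $n$, this example is asymptotically the worst one, even if we ask for cycles.

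\begin{theorem}\label{cycles}
There is an absolute constant $C$ such that for every $r\ge 2$ and all $n\ge n_0(r)$, every $2$-edge-coloured $\Krn$ can be partitioned into at most $r+C\log r$ monochromatic tight cycles.
\end{theorem}

Without any assumption on $n$, the same approach determines $f(r)$ up to a logarithmic factor.

\begin{theorem}\label{paths}
There is an absolute constant $C$ such that for all $r\ge2$ and $n\ge 1$, every $2$-edge-coloured $\Krn$ can be partitioned into at most $Cr\log r$ monochromatic tight paths. Thus $r+1\le f(r)\le Cr\log r$.
\end{theorem}

We make no effort to optimise $C$. We have not been able to remove the logarithmic terms, but we expect that Proposition~\ref{lower} is exact for large $n$.

\begin{conjecture}
For every $r\ge 2$ and all sufficiently large $n$, every $2$-edge-coloured $\Krn$ can be partitioned into at most $r+1$ monochromatic tight paths.
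\end{conjecture}

Our proofs follow the absorption scheme of~\cite{EGP91}: set aside a flexible cycle, cover most other vertices greedily, and cover what is left with the help of the flexible part. The main step is to cover the leftover with only $r+1$ cycles. For this, we take a well connected monochromatic subhypergraph $H$, say in red, and substitute a leftover vertex $y$ into its edges. If a noticeable share of them stay red, then $y$ can be put on a red cycle through $H$. Otherwise, $y$ turns almost all of $H$ blue, and then all such vertices from the class of $y$ fit on a single blue cycle.

The greedy phase spends one cycle for each constant factor by which it shrinks the leftover. So, in order to obtain the error term in Theorem~\ref{cycles}, we must be able to absorb a leftover of size $n/r^{O(1)}$. This is too large for arguments based on hypergraph regularity, and we work with expanders instead.

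Section~\ref{sec:exp} develops these expanders. In Section~\ref{sec:abs}, we show how to cover the leftover, and construct the flexible cycle. Section~\ref{sec:part} supplies the long cycles for the greedy phase, and ends with the proofs of Theorems~\ref{cycles} and~\ref{paths}.

\section{Expanders in $\Krn$}\label{sec:exp}

From now on, we fix $r\ge 2$ and a red-blue colouring of the edges of $\Krn$, whose classes are $V_1,\ldots,V_r$. We set
$$R:=8r.$$

\subsection{Boxes, lines and walks}
We view edges both as sets and as elements of $V_1\times\dots\times V_r$, and identify subhypergraphs with their edge sets. A {\it box of order $w$} is a set $U$ having exactly $w$ vertices in each class, and $\K[U]$ is the set of edges inside $U$. For an edge $e$ and a vertex $y\in V_i$, let $e[y]$ be the edge obtained from $e$ by replacing its $i$th vertex with $y$.

The {\it $i$-lines} of a box $U$ are the sets $\{e[y]:y\in U\cap V_i\}$ with $e\in\K[U]$, and a {\it line} is an $i$-line for some $i$. Two distinct edges are {\it adjacent} if they lie on a common line. For disjoint sets $S,T$ of edges, $a(S,T)$ is the number of adjacent pairs in $S\times T$. For non-empty $H\subseteq\K[U]$, let $\delta(H)$ be the minimum of $|H\cap\ell|$ over all lines $\ell$ that meet $H$.

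A sequence $e_0,\ldots,e_k$ of edges of $H$ is a {\it walk in $H$} if, after writing down these $r$-tuples one after the other, any $r$ consecutive vertices form an edge of $H$. We call $k$ its {\it length}, and the $e_s$ its {\it blocks}. If the blocks are disjoint, the walk is a tight path. If they are disjoint except that $e_0=e_k$, it is a tight cycle with $k$ blocks. All our paths and cycles will be of this form, so their vertex sets are boxes.

\begin{lemma}\label{basic}
Let $U$ be a box, let $\emptyset\neq H\subseteq \K[U]$, and let $d>0$.
\begin{enumerate}[(a)]
\item If $H$ meets at most $|H|/d$ lines, then $\delta(H')\ge d$ for some non-empty $H'\subseteq H$.
\item If $\delta(H)\ge d$, then $|H|\ge d^r$, at most $r|H|/d$ lines meet $H$, each vertex lies in at most $|H|/d$ edges of $H$, and $H$ contains a tight path with $\lceil d\rceil$ blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
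For (a), repeatedly empty a line that has fewer than $d$ edges left. This deletes fewer than $|H|$ edges. For (b), start from any edge of $H$ and choose its $r$ coordinates anew, one at a time, staying in $H$. This gives at least $d^r$ edges. At most $|H|/d$ of the $i$-lines meet $H$, and each has at most one edge through a given vertex of $V_i$. The path can be built greedily, since there are always at least $\lceil d\rceil$ candidates for the next vertex.
\end{proof}

For Theorem~\ref{cycles}, we will also use a classical result.

\begin{theorem}[Erd\H os~\cite{Er64}]\label{erdos}
Let $\varepsilon>0$ and $s\in\mathbb N$, and let $U$ be a box of order $w\ge w_0(r,s,\varepsilon)$. Then every $H\subseteq\K[U]$ with $|H|\ge\varepsilon w^r$ contains $\K[U']$ for some box $U'$ of order $s$.
\end{theorem}

\subsection{Finding expanders}
Expansion in the adjacency graph of an $r$-partite hypergraph was used by Sudakov and Tomon~\cite{ST22} and by Letzter~\cite{Le23} to find tight cycles in sparse hypergraphs. We need a dense variant of their notion, with parameters that are independent of $n$ and polynomial in $r$.

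\begin{definition}[Expander]
Let $U$ be a box of order $w$, and let $0<\alpha\le 1$. A non-empty set $H\subseteq\K[U]$ is an {\em $\alpha$-expander in $U$} if
\begin{enumerate}[(E1)]
\item $\delta(H)\ge\alpha w$; and
\item $a(S,H\setminus S)\ge\alpha w|S|$ for all $S\subseteq H$ with $|S|\le|H|/2$.
\end{enumerate}
\end{definition}

As is usual since the work of Koml\'os and Szemer\'edi~\cite{KS96}, we find an expander by passing to an extremal subgraph for a suitable notion of density.

\begin{lemma}\label{exist}
In every non-empty box there is a monochromatic $R^{-3}$-expander.
\end{lemma}
\begin{proof}
Let the box have order $w$. Set $\varphi(d):=w(1-\exp(-Rd/w))$, and
$$\sigma(H):=\sum_{\text{lines }\ell}\varphi(|H\cap\ell|),\qquad g(m):=2r+\min\{\log_R(w^r/m),\,r+1\}.$$
Note that $g$ is non-increasing, and $2r\le g(m)<4r$ for $1\le m\le w^r$. As there are $rw^{r-1}$ lines, we always have $\sigma(H)\le rw^r$. So the larger colour class satisfies
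\begin{equation}\label{pot}
\sigma(H)\le g(|H|)|H|.
\end{equation}
Let $H$ be a minimal non-empty monochromatic set satisfying~\eqref{pot}. We claim that
\begin{equation}\label{mindeg}
\delta(H)\ge w/R.
\end{equation}
Indeed, suppose a line $\ell$ contains exactly $d$ edges of $H$, where $0<d<w/R$. Then $\varphi(d)\ge Rd/2>g(|H|)d$, and hence
$$0\le\sigma(H\setminus\ell)\le\sigma(H)-\varphi(d)<g(|H|)|H\setminus \ell|.$$
So $H\setminus\ell$ is non-empty and satisfies~\eqref{pot}, a contradiction. This proves~\eqref{mindeg}.

By Lemma~\ref{basic}(b), it follows that $\log_R(w^r/|H|)\le r$. Thus for any non-empty $S\subseteq H$ with $|S|\le|H|/2$, we have $g(|S|)\ge g(|H|)+\log_R2\ge g(|H|)+1/R$. Since neither $S$ nor $H\setminus S$ satisfies~\eqref{pot},
$$\sigma(S)+\sigma(H\setminus S)-\sigma(H)>|S|/R.$$
On the other hand, $\varphi(c)+\varphi(d)-\varphi(c+d)=\varphi(c)\varphi(d)/w\le R^2cd/w$ for all $c,d\ge 0$. Summing over all lines, we obtain $R^2a(S,H\setminus S)/w>|S|/R$, which gives (E2).
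\end{proof}

Next, a standard pruning argument shows that expansion survives the deletion of a few edges. By Lemma~\ref{basic}(b), the following lemma applies to all $\alpha$-expanders.

\begin{lemma}\label{prune}
Let $U$ be a box of order $w$, let $0<\alpha\le 1$ and let $0<\varepsilon\le 1/4$. Suppose $\emptyset\ne H\subseteq \K[U]$ satisfies (E2) and meets at most $r|H|/(\alpha w)$ lines. If $B\subseteq H$ and $|B|\le\varepsilon\alpha|H|/R$, then $H\setminus B$ contains an $\alpha'$-expander in $U$ with at least $(1-\varepsilon)|H|$ edges, where $\alpha':=\varepsilon\alpha^2/(rR)$.
\end{lemma}
\begin{proof}
Start with $H':=H\setminus B$, and apply the following operations for as long as possible. If a line meets $H'$ in at least one but fewer than $\alpha'w$ edges, delete these edges. If $S\subseteq H'$ satisfies $|S|\le|H'|/2$ and $a(S,H'\setminus S)<\alpha w|S|/2$, delete $S$.

At any moment, let $D$ consist of $B$ and the edges deleted by the first operation, and let $T$ consist of those deleted by the second. Each line is emptied at most once, so $|D|\le\varepsilon\alpha|H|/(4r)$. Also, $a(T,H\setminus T)\le\alpha w|T|/2+rw|D|$. Thus, by (E2),
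$$\min\{|T|,|H|-|T|\}\le|T|/2+\varepsilon|H|/4.$$
Consequently, if $|T|\le 9|H|/16$, then in fact $|T|\le\varepsilon|H|/2\le |H|/8$. A single operation cannot raise $|T|$ from at most $|H|/8$ to more than $9|H|/16$. So $|T|\le\varepsilon|H|/2$ throughout, and the final $H'$ is as desired.
\end{proof}

\subsection{Connecting two edges}
We use the discrete Cheeger inequality (see~\cite{Mo89}) in the following form. Let $G$ be a graph of maximum degree at most $\Delta$, in which every set $S$ of at most half of the vertices sends at least $h|S|$ edges to its complement. Then $\sum_{uv\in E(G)}(x_u-x_v)^2\ge \frac{h^2}{2\Delta}\|x\|^2$ for every $x\in\mathbb R^{V(G)}$ whose entries sum to zero.

\begin{lemma}\label{connect}
Let $H$ be an $\alpha$-expander in a box of order $w$, let $k\ge 12r^4/\alpha^3$ be an integer, and let $F$ be a set of vertices with $3k(|F|+rk)<\alpha w$. Then for any $e,e'\in H$, there is a walk $e=e_0,e_1,\ldots,e_k=e'$ in $H$ such that $e_1,\ldots,e_{k-1}$ are disjoint from each other and from $F$.
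\end{lemma}
\begin{proof}
Let $\Pi_i$ be the transition matrix on $H$ which replaces an edge with a uniformly random edge of $H$ on the same $i$-line. This matrix is an orthogonal projection of $\mathbb R^H$. Set $M:=\Pi_1\cdots\Pi_r$. Then $M$ is doubly stochastic, and $M(f,f')>0$ if and only if $f,f'$ is a walk in $H$. By (E1), all entries of $M$ are at most $(\alpha w)^{-r}$. Moreover, for any $m\ge1$, any $f\in H$ and any vertex $v$, considering the last choice made in the class of $v$ gives
\begin{equation}\label{spread}
\sum_{f'\ni v}M^m(f,f')\le\frac1{\alpha w}\qquad\text{and}\qquad\sum_{f'\ni v}M^m(f',f)\le\frac1{\alpha w},
\end{equation}
where for the second bound we use that $M^{\top}=\Pi_r\cdots\Pi_1$. We claim that
\begin{equation}\label{mix}
\frac1{2|H|}\le M^m(f,f')\le\frac3{2|H|}\quad\text{for all $f,f'\in H$ and $m\ge 4r^4/\alpha^3$.}
\end{equation}

To see this, let the entries of $x\in\mathbb R^H$ sum to zero. Set $x^0:=x$ and $x^i:=\Pi_ix^{i-1}$ for $i\in[r]$. By Pythagoras,
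$$D:=\|x\|^2-\|M^\top x\|^2=\sum_{i=1}^r\|x^i-x^{i-1}\|^2.$$
As $x^i$ lies in the image of $\Pi_i$, we have $\|x-\Pi_ix\|^2\le\|x-x^i\|^2\le rD$. Each line has $w$ edges, so by (E2) and the Cheeger inequality,
$$r^2D\ge\sum_{i=1}^r\|x-\Pi_ix\|^2\ge\frac1w\sum_{\{f,f'\}\subseteq H\text{ adjacent}}(x_f-x_{f'})^2\ge\frac{\alpha^2}{2r}\|x\|^2.$$
Hence $\|M^\top x\|\le\exp(-\alpha^2/(4r^3))\|x\|$. Now let $p$ be row $f$ of $M$, let $p'$ be column $f'$, and let $u$ be the uniform distribution on $H$. Both $\|p-u\|^2$ and $\|p'-u\|^2$ are at most $(\alpha w)^{-r}\le\alpha^{-r}/|H|$. Therefore, for $m\ge 4r^4/\alpha^3$,
$$\Big|M^m(f,f')-\frac1{|H|}\Big|=\big|\langle(M^\top)^{m-2}(p-u),p'-u\rangle\big|\le\frac{\alpha^{-r}\exp(1-r/\alpha)}{|H|}.$$
Since $\alpha^{-r}\le\exp(r/\alpha-r)$ and $r\ge 2$, this proves~\eqref{mix}.

Run the Markov chain $M$ from $e_0=e$, conditioned on $e_k=e'$. For $0<s<t<k$,
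$$\mathbb P(e_s=f,\ e_t=f')=\frac{M^s(e,f)\,M^{t-s}(f,f')\,M^{k-t}(f',e')}{M^k(e,e')}.$$
One of the three exponents in the numerator is at least $k/3$. By~\eqref{mix}, the corresponding factor is at most three times the denominator. By~\eqref{spread}, the product of the other two factors, summed over all intersecting pairs $f,f'$, is at most $r/(\alpha w)$. So $e_s$ meets $e_t$ with probability at most $3r/(\alpha w)$. In the same way, $e_s$ contains any given vertex with probability at most $3/(\alpha w)$. Thus the walk fails to be as desired with probability at most $3k(rk+|F|)/(\alpha w)<1$.
\end{proof}

\section{Absorbing a small set}\label{sec:abs}
Throughout this section, $L:=R^{28}$.

\begin{definition}[Small set, thick set]
Let $H$ be an $R^{-3}$-expander in a box $U$ of order $w\ge R^{500}$. Call a set of vertices {\em small} if it has at most $R^{-410}w$ elements. Call $B\subseteq H$ {\em thick} if $|B|\ge R^{-400}|H|$.
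\end{definition}

\begin{lemma}\label{tools}
In this setting, the following hold for every small set $F$.
\begin{enumerate}[(a)]
\item If $H'$ is an $R^{-8}$-expander in $U$ and $L\le k\le 2L$, then any $e,e'\in H'$ are joined by a walk of length $k$ in $H'$ whose inner blocks are disjoint from each other and from $F$.
\item Every thick set contains a tight path with $L$ blocks that avoids $F$. If $w$ is large in terms of $r$, it even contains $\K[U']$ for a box $U'$ of order $L$ that avoids $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is a special case of Lemma~\ref{connect}. For (b), note that by Lemma~\ref{basic}(b), at most $R^{-407}|H|$ edges of $H$ meet $F$. So the edges of the thick set that avoid $F$ form a set $B$ with $|B|\ge R^{-401}|H|\ge R^{-401-3r}w^r$. This set meets at most $R^4|H|/w\le|B|/L$ lines. Now apply Lemma~\ref{basic} and Theorem~\ref{erdos}, respectively.
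\end{proof}

\subsection{Covering with $r+1$ paths or cycles}
The next lemma is the source of the main term in Theorem~\ref{cycles}.

\begin{lemma}\label{cover}
Let $W$ and $Y$ be disjoint boxes, where $W$ has order $w\ge R^{500}$, and $|Y|\le R^{-450}w$. Let $b$ be an integer with $R^{-420}w\le b\le R^{-412}w$. Then there is a box $W'\subseteq W$ of order $b$ such that $Y\cup W'$ has a partition into at most $r+1$ monochromatic tight paths. If $w$ is large in terms of $r$, the same holds with tight cycles.
\end{lemma}
\begin{proof}
By Lemma~\ref{exist}, there is a monochromatic $R^{-3}$-expander $H$ in $W$, say in red. For $y\in Y$, set
$$B_y:=\{e\in H:\text{$e[y]$ is red}\}.$$
Let $Y_0$ be the set of all $y\in Y$ for which $B_y$ is thick, and set $Y_i:=(Y\cap V_i)\setminus Y_0$ for $i\in[r]$. We will cover each of $Y_1,\ldots,Y_r$ with a blue path or cycle, and then $Y_0$ with a red cycle. Together these will have $b+|Y|/r\le 2b$ blocks. So the set of vertices in use is always small, and we tacitly avoid it whenever we apply Lemma~\ref{tools}.

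Fix $i\in[r]$ with $Y_i\neq\emptyset$, say $Y_i=\{y_1,\ldots,y_t\}$. We claim that $H$ contains a tight path or cycle $P$, which is a cycle if $w$ is large, with blocks $e_1,\ldots,e_t$, such that
\begin{equation}\label{mirror}
\text{for each $s\in[t]$, no edge of $P$ that meets $e_s$ belongs to $B_{y_s}$.}
\end{equation}
If $t<L$, this follows from Lemma~\ref{tools}(b), since $H\setminus\bigcup_{s}B_{y_s}$ is thick. So assume $t\ge L$. Choose integers $0=s_0<s_1<\dots<s_p=t$ with all gaps between $L$ and $2L$, and set $y_0:=y_t$. For $j\in[p]$, the union of the sets $B_{y_s}$ with $s_{j-1}\le s\le s_j$ has at most $R^{-370}|H|$ edges. By Lemma~\ref{prune} with $\varepsilon=1/4$, there is an $R^{-8}$-expander $H_j\subseteq H$ which avoids this union and has at least $3|H|/4$ edges. Set $H_{p+1}:=H_1$. Each $H_j\cap H_{j+1}$ is thick, so we can pick disjoint edges $e_{s_j}\in H_j\cap H_{j+1}$, for $j\in[p]$. Set $e_0:=e_t$, and use Lemma~\ref{tools}(a) to join $e_{s_{j-1}}$ to $e_{s_j}$ by a walk of length $s_j-s_{j-1}$ in $H_j$, for each $j$ in turn. The resulting cycle satisfies~\eqref{mirror}.

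Now, for each $s$, replace the $i$th vertex of $e_s$ with $y_s$. Every edge $f$ of $P$ has exactly one vertex in $V_i$. If this vertex lies in $e_s$, then $f$ turns into $f[y_s]$, which is blue by~\eqref{mirror}. So we obtain a blue path or cycle with $|Y_i|$ blocks that covers $Y_i$.

It remains to cover $Y_0$. Set $\rho:=|Y_0|$. The blue paths and cycles have $|Y|-\rho$ blocks in total, so we look for a red cycle with exactly $t_0:=b+|Y|/r-|Y|+\rho$ blocks. Observe that
$$t_0-2\rho\ge b-2|Y|\ge L\max\{\rho,1\}.$$
Hence $t_0-2\rho=k_1+\dots+k_h$, where $h:=\lfloor (t_0-2\rho)/L\rfloor\ge\max\{\rho,1\}$, and the $k_j$ are integers between $L$ and $2L$.

For each $y\in Y_0$, take a tight path with three blocks in $B_y$, and replace its middle block $e$ with $e[y]$. This gives a red path through $y$ whose first and last blocks are edges of $H$. Take $h-\rho$ further edges of $H$, viewed as paths with one block. By Lemma~\ref{tools}(b), these $h$ paths can be chosen disjoint. By Lemma~\ref{tools}(a), we can join them cyclically with walks in $H$ of lengths $k_1,\ldots,k_h$. This gives a red cycle with $3\rho+(h-\rho)+\sum_j(k_j-1)=t_0$ blocks.

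Altogether, we have covered a box of order $b+|Y|/r$ which contains $Y$. Its intersection with $W$ is the desired box $W'$.
\end{proof}

\subsection{A flexible cycle}
We use Montgomery's method of distributive absorption, which rests on the following template.

\begin{lemma}[Montgomery~\cite{Mo19}]\label{template}
There is an $m_0\in\mathbb N$ such that for all $m\ge m_0$, there is a bipartite graph $T$ of maximum degree at most $100$, with classes $X$ and $A_0\mathbin{\dot\cup} Z_0$, where $|X|=3m$ and $|A_0|=|Z_0|=2m$, having the following property. For every $Z'\subseteq Z_0$ of size $m$, there is a perfect matching between $X$ and $A_0\cup Z'$.
\end{lemma}

We embed the template using dependent random choice (see~\cite{FS11}) and the following form of the local lemma (see~\cite{MR02}). Consider finitely many events, each determined by some of a family of independent random variables. Suppose that for each event, the probabilities of the events that share a variable with it, itself included, sum to at most $1/8$. Then with positive probability none of the events occurs.

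\begin{lemma}\label{flex}
Let $n\ge m_0R^{1000}$ and $m:=\lfloor R^{-450}n\rfloor$. There are disjoint boxes $A$ and $Z$, with $Z$ of order $2m$, such that for every box $Z'\subseteq Z$ of order $m$, some monochromatic tight cycle has vertex set $A\cup Z'$.
\end{lemma}
\begin{proof}
Let $T$ be given by Lemma~\ref{template}, and let $H$ be a monochromatic $R^{-3}$-expander in the box of all vertices, given by Lemma~\ref{exist}. For $i\in[r]$ and $Q\subseteq V_i$, set
$$B(Q):=\{e\in H:e[y]\in H\text{ for all }y\in Q\},$$
and call $Q$ {\it good} if $B(Q)$ is thick. Subsets of good sets are good. We claim that for each $i\in[r]$, there is an injection $\psi_i:A_0\cup Z_0\to V_i$ such that
\begin{equation}\label{good}
\text{$Q_{i,x}:=\psi_i(N_T(x))$ is good for all $x\in X$.}
\end{equation}

For $e\in H$, set $N(e):=\{y\in V_i:e[y]\in H\}$. By (E1), $|N(e)|\ge R^{-3}n$. Choose $e\in H$ uniformly at random, and then $100$ vertices of $N(e)$ uniformly and independently. Any fixed sequence whose underlying set is not good appears with probability at most $R^{-400}(R^3/n)^{100}$. So we can fix an edge $e$ such that $100$ random vertices of $N(e)$ fail to form a good set with probability at most $R^{-100}$.

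Choose the values of $\psi_i$ uniformly and independently from $N(e)$. We wish to avoid, for each $x\in X$, the event that $Q_{i,x}$ is not good, and, for each pair of elements of $A_0\cup Z_0$, the event that their images agree. Each event depends on at most $100$ values. The probabilities of the events that depend on a given value sum to at most $100R^{-100}+4mR^3/n<1/800$. So the local lemma gives an injection satisfying~\eqref{good}.

For each $i\in[r]$ and $x\in X$, use Lemma~\ref{tools}(b) to find a tight path $P_{i,x}$ with three blocks in $B(Q_{i,x})$. Use Lemma~\ref{tools}(a), with $k=L$, to join all these paths into one tight cycle $P$ in $H$. At each step, we avoid the vertices chosen earlier and the images of all the maps $\psi_i$. This is possible because we never have to avoid more than $4mr+3mr^2(L+2)\le R^{-410}n$ vertices.

Let $v_{i,x}$ be the $i$th vertex of the middle block of $P_{i,x}$. All edges of $P$ through $v_{i,x}$ are edges of $P_{i,x}$. So they lie in $B(Q_{i,x})$, and contain no other vertex $v_{i',x'}$. Hence, if we replace the vertices $v_{i,x}$ with distinct vertices taken from the respective sets $Q_{i,x}$, we again obtain a tight cycle in $H$.

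Let $A$ be obtained from $V(P)$ by deleting all vertices $v_{i,x}$ and adding $\bigcup_i\psi_i(A_0)$, and set $Z:=\bigcup_i\psi_i(Z_0)$. Given a box $Z'\subseteq Z$ of order $m$, take for each $i$ a perfect matching in $T$ between $X$ and $A_0\cup\psi_i^{-1}(Z')$, and replace $v_{i,x}$ with the image under $\psi_i$ of the partner of $x$. The new cycle has vertex set $A\cup Z'$.
\end{proof}

\section{Partitions of $\Krn$}\label{sec:part}

\subsection{Long monochromatic cycles}
In a box of order $w$, the larger colour class has at least $w^r/2$ edges and meets at most $rw^{r-1}$ lines. So Lemma~\ref{basic} gives the following.

\begin{lemma}\label{longpath}
Every box of order $w\ge 1$ contains a monochromatic tight path with at least $w/(2r)$ blocks.
\end{lemma}

This is enough for Theorem~\ref{paths}, but for Theorem~\ref{cycles} we need a proportion that does not depend on $r$. We obtain it by taking majorities one coordinate at a time. As for edges, two points of $[q]^r$ are adjacent if they differ in exactly one coordinate.

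\begin{lemma}\label{majority}
Let $q$ be odd. In any $2$-colouring of $[q]^r$, there is a connected monochromatic set $T$ with $|T|\ge(q/2)^r$ which meets $Z_1\times\dots\times Z_r$ whenever each $Z_i\subseteq[q]$ has more than $q/2$ elements.
\end{lemma}
\begin{proof}
We use induction on the number of coordinates. For one coordinate, take the larger colour class. In general, give each $z\in[q]^{r-1}$ the majority colour of $\{z\}\times[q]$, and let $T'$ be the set provided by induction for this colouring. Say $T'$ is red, and let $T$ consist of the red points of $T'\times[q]$. The points of $T$ above any $z\in T'$ are pairwise adjacent, and there are more than $q/2$ of them. Since any two subsets of $[q]$ with more than $q/2$ elements intersect, $T$ is connected and meets all the required products.
\end{proof}

We apply Lemma~\ref{majority} to a random sample, and then link many complete pieces into a cycle, in the spirit of the connected matching method of {\L}uczak~\cite{Lu99}.

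\begin{lemma}\label{longcycle}
If $w$ is large in terms of $r$, then every box $U$ of order $w$ contains a monochromatic tight cycle with at least $w/3$ blocks.
\end{lemma}
\begin{proof}
Set $\theta:=2^{-r-1}$. Choose a large odd $q$, a small $\varepsilon>0$, a small $\kappa>0$ and a large $s\in\mathbb N$, each in terms of $r$ and the previous constants. Let $w$ be large in terms of all of these.

Start with the partition of $\K[U]$ into its colour classes. Call a part {\it heavy} if it has at least $\theta w^r$ edges. As long as some heavy part $H$ has a subset $S$ with $|S|\le|H|/2$ and $a(S,H\setminus S)<\kappa w|S|$, split $H$ into $S$ and $H\setminus S$. Each edge lies in the set $S$ at most $r+2$ times. So in the final partition, all heavy parts satisfy (E2) with $\alpha=\kappa$, and at most $(r+2)\kappa w^{r+1}$ pairs of adjacent edges of the same colour lie in different parts. We claim that
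\begin{equation}\label{everywhere}
\begin{gathered}
\text{some heavy part has more than $2\varepsilon w^r$ edges}\\[-2pt]
\text{in every box $U'\subseteq U$ of order at least $3w/5$.}
\end{gathered}
\end{equation}

Suppose not, and for each of the at most $1/\theta$ heavy parts $H$, fix a box $U_H$ for which it fails. Choose vertices $x_{i,j}\in U\cap V_i$, for $i\in[r]$ and $j\in[q]$, uniformly and independently. For $z\in[q]^r$, let $x(z)$ be the edge $(x_{1,z_1},\ldots,x_{r,z_r})$. Consider the following events.
\begin{enumerate}[(i)]
\item For some adjacent $z,z'$, the edges $x(z)$ and $x(z')$ have the same colour but lie in different parts.
\item For some heavy $H$ and some $z$, we have $x(z)\in H\cap\K[U_H]$.
\item For some heavy $H$ and some $i$, we have $x_{i,j}\in U_H$ for at most $q/2$ indices $j$.
\item Some part that is not heavy contains $x(z)$ for at least $2\theta q^r$ points $z$.
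\end{enumerate}
By the union bound, (i) and (ii) have probability at most $r(r+2)q^{r+1}\kappa$ and $2\varepsilon q^r/\theta$, respectively. By Chebyshev's inequality, (iii) has probability at most $25r/(q\theta)$. For (iv), consider a part $H$ with $\mu:=|H|/w^r<\theta$. The proportion of points $z$ with $x(z)\in H$ has mean $\mu$. Its variance is at most $r\mu/q$, since $x(z)$ and $x(z')$ are independent unless $z$ and $z'$ agree in some coordinate. Applying Chebyshev's inequality and summing over the parts, we see that (iv) has probability at most $r/(q\theta^2)$.

So there is an outcome where none of (i)--(iv) occurs. Give each $z$ the colour of $x(z)$, and let $T$ be as in Lemma~\ref{majority}. As (i) fails, all edges $x(z)$ with $z\in T$ lie in one part $H$. As (iv) fails, $H$ is heavy. As (iii) fails, $x(z)\in\K[U_H]$ for some $z\in T$. But then (ii) occurs, a contradiction. This proves~\eqref{everywhere}.

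The part $H$ from~\eqref{everywhere} meets at most $rw^{r-1}\le r|H|/(\kappa w)$ lines. So Lemma~\ref{prune}, with $B=\emptyset$, gives an $\alpha$-expander $H'\subseteq H$, for $\alpha:=\varepsilon\kappa^2/(rR)$, which has more than $\varepsilon w^r$ edges in every box $U'\subseteq U$ of order at least $3w/5$. By repeated use of Theorem~\ref{erdos}, we find disjoint boxes $U_1,\ldots,U_p$ of order $s$, with $\K[U_j]\subseteq H'$ and $ps\ge 2w/5$.

Pick disjoint edges $e_j,e_j'\in\K[U_j]$ for each $j$, and set $k:=\lceil12r^4/\alpha^3\rceil$. Use Lemma~\ref{connect} to join each $e_j'$ to $e_{j+1}$ (indices modulo $p$) by a walk of length $k$ in $H'$, avoiding all the edges $e_i,e_i'$ and the earlier walks. The lemma applies because at most $r(k+1)w/s$ vertices are used altogether, and $s$ is large. We obtain a tight cycle $P$ in $H'$ with at most $w/15$ vertices. Finally, between the consecutive blocks $e_j$ and $e_j'$ we can insert at least $s-|U_j\cap V(P)|$ further blocks, made of unused vertices of $U_j$. The resulting cycle has at least $2w/5-w/15=w/3$ blocks.
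\end{proof}

\subsection{Proof of Theorems~\ref{cycles} and~\ref{paths}}

\begin{proof}[Proof of Theorems~\ref{cycles} and~\ref{paths}]
Deleting one of our paths or cycles from a box leaves a box. By Lemma~\ref{longpath}, we can multiply the order of any non-empty box by at most $1-1/(2r)$ at the cost of one monochromatic tight path. If $n<m_0R^{1000}$, then $O(r\log r)$ such steps cover all vertices, which proves Theorem~\ref{paths} in this case. So assume $n\ge m_0R^{1000}$.

Let $m$, $A$ and $Z$ be given by Lemma~\ref{flex}. Set $b:=\lfloor R^{-412}m\rfloor$, and let $W\subseteq Z$ be a box of order $w:=m+b$. Then
$$w\ge R^{-451}n\ge R^{500}\qquad\text{and}\qquad R^{-420}w\le b\le R^{-412}w.$$
From the box of all vertices outside $A\cup W$, greedily remove monochromatic tight paths or cycles until the remaining box $Y$ has order at most $R^{-902}n$. By Lemma~\ref{longpath}, this can be done with at most $\lceil 1804\,r\ln R\rceil$ paths. If $n$ is large in terms of $r$, then by Lemma~\ref{longcycle}, it can be done with at most $\lceil902\log_{3/2}R\rceil$ cycles.

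Since $|Y|\le R^{-901}n\le R^{-450}w$, Lemma~\ref{cover} gives a box $W'\subseteq W$ of order $b$ and a partition of $Y\cup W'$ into at most $r+1$ monochromatic tight paths, or cycles if $n$ is large. The uncovered vertices are now exactly those of $A\cup(W\setminus W')$. As $W\setminus W'\subseteq Z$ is a box of order $m$, they form the vertex set of one monochromatic tight cycle.

In total, we have used at most $r+2+\lceil1804\,r\ln(8r)\rceil$ paths, or, for large $n$, at most $r+2+\lceil902\log_{3/2}(8r)\rceil$ cycles. This proves both theorems.
\end{proof}

\end{document}
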